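# Sharp transient growth and decay for the linearized 2D compressible Couette flow at all Mach numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic Navier–Stokes and Euler equations on $\mathbb T\times\mathbb R$, linearized at the Couette flow, with no relation assumed between the Mach number $M$, the shear viscosity $\nu$ and the bulk viscosity $\lambda$. We prove growth, inviscid damping and dissipation estimates with absolute constants. For $\nu>0$ the exact exponential decay rate is $1/((\nu+\lambda)M^2)$, and dissipation at the enhanced rate $\nu^{1/3}$ occurs if and only if $(\nu+\lambda)M^2\lesssim\nu^{-1/3}$.

We also determine the largest $L^2$ amplification up to absolute constants, for all parameters, all streamwise wavenumbers and all time horizons. For $\lambda\le\nu$ it has order $\nu^{-1/3}$ as $M\to0$, rises to $\nu^{-1/2}$ at $M\approx1$, falls to $\nu^{-1/6}$ at $M\approx\nu^{-1/3}$, and returns to $\nu^{-1/3}$ for $M\ge\nu^{-2/3}$.

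## 1. Introduction

An isentropic fluid in $\mathbb T\times\mathbb R$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, is governed by
$$\partial_t\tilde\rho+\operatorname{div}(\tilde\rho\mathbf u)=0,\qquad \partial_t(\tilde\rho\mathbf u)+\operatorname{div}(\tilde\rho\mathbf u\otimes\mathbf u)+M^{-2}\nabla p(\tilde\rho)=\nu\Delta\mathbf u+\lambda\nabla\operatorname{div}\mathbf u,$$
where $M>0$, $\nu,\lambda\ge0$ and $p'(1)=1$. Linearizing at the Couette flow $\tilde\rho=1$, $\mathbf u=(y,0)$ gives
$$\begin{aligned}&\partial_t\rho+y\partial_x\rho+\operatorname{div}\mathbf v=0,\\ &\partial_t\mathbf v+y\partial_x\mathbf v+(v^y,0)+M^{-2}\nabla\rho=\nu\Delta\mathbf v+\lambda\nabla\operatorname{div}\mathbf v.\end{aligned}\tag{1.1}$$
We write $\mu=\nu+\lambda$. For the incompressible theory we refer to the survey [3].

The main growth mechanisms in (1.1) were identified in the physics literature. Chagelishvili et al. [4, 5] found the $t^{1/2}$ growth of sound waves and their emission by vortices. Farrell and Ioannou [6] computed optimal perturbations numerically. Bakas [2] and Favraud and Pagneux [7] studied the inviscid problem by asymptotic methods, including the exponentially small emission at low Mach number. An analogous effect in geophysical flows is treated in [15].

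Our starting point is the theorem of Antonelli, Dolce and Marcati [1]. Under the conditions
$$\mu\le\tfrac12,\qquad M\le\min\{\mu^{-1/2},\nu^{-1/3}\},\tag{1.2}$$
they bound the density and the irrotational velocity by $\langle t\rangle^{1/2}e^{-\nu^{1/3}t/32}$ and prove inviscid damping of the solenoidal velocity. They also show that the growth $t^{1/2}$ is generic when $\mu=0$. Their viscous constants grow exponentially with $M$, and they ask for the optimal dependence on $M$.

Zeng, Zhang and Zi [16] proved enhanced dissipation in three dimensions under the weaker conditions $\mu\le1$, $\nu^{1/3}M\le\frac14$ and $\nu^{1/3}\mu M^2\le1$, again with constants depending on $M$. Li, Zhang and Zhao [12] extended the inviscid upper bounds to slowly varying monotone shears at fixed $M$. Nonlinear stability thresholds are obtained in [9, 10, 11]. The present paper concerns only the linear problem (1.1).

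### 1.1. Statement of the results

**The constants in $\lesssim$, $\approx$ and $O(\cdot)$ are absolute.** Negative powers of $0$ are read as $+\infty$.

Let $\omega=\nabla^\perp\cdot\mathbf v$, $Q[\mathbf v]=\nabla\Delta^{-1}\operatorname{div}\mathbf v$ and $P[\mathbf v]=\nabla^\perp\Delta^{-1}\omega$. The $x$-averages decouple and are treated in Section 2. Elsewhere the data have zero $x$-average. Let $S(t)$ be the solution operator acting on $\mathcal U=(\rho/M,\mathbf v)\in L^2$, and let $\|S(t)\|$ be its norm. Set
$$D(t)=\min\Big\{\nu t^3,\frac{t}{\mu M^2}\Big\},\qquad \Gamma(t)=\Big(1+\frac{\min\{t,\mu^{-1/3}\}}{\sqrt{1+M}}\Big)^{1/2}.$$

**Theorem 1.1.** *Let $M>0$, $0\le\nu\le1$, $\lambda\ge0$ and $c=1/384$.*

*(i) For all $t\ge0$,*
$$\|Q[\mathbf v](t)\|_{L^2}+\frac1M\|\rho(t)\|_{L^2}\lesssim\Gamma(t)e^{-cD(t)}\|\mathcal U^{in}\|_{H^1},\tag{1.3}$$
$$\|P[\mathbf v]^x(t)\|_{L^2}\lesssim\frac{M\Gamma(t)e^{-cD(t)}}{\langle t\rangle}\|\mathcal U^{in}\|_{H^2}+\frac{e^{-\nu t^3/12}}{\langle t\rangle}\|\omega^{in}+\rho^{in}\|_{H^1},\tag{1.4}$$
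$$\|P[\mathbf v]^y(t)\|_{L^2}\lesssim\frac{M\Gamma(t)e^{-cD(t)}}{\langle t\rangle^2}\|\mathcal U^{in}\|_{H^3}+\frac{e^{-\nu t^3/12}}{\langle t\rangle^2}\|\omega^{in}+\rho^{in}\|_{H^2}.\tag{1.5}$$
*In these bounds $cD(t)$ may be replaced by $\frac t{12}\min\{\nu^{1/3},(\mu M^2)^{-1}\}$.*

*(ii) There is an absolute constant $C$ such that*
$$e^{-CD(t)}\lesssim\|S(t)\|\lesssim\langle t\rangle^{3/2}e^{-cD(t)}.\tag{1.6}$$
*If $\nu>0$, there is $C_*=C_*(\nu,\lambda,M)$ such that*
$$e^{-t/(\mu M^2)}\le\|S(t)\|\le C_*e^{-t/(\mu M^2)},\tag{1.7}$$
*and this rate is attained by Schwartz data.*

*(iii) There is an absolute constant $K$ such that, for some nonzero datum with frequencies $|k|=1$, $|\eta|\le1$, the left side of (1.3) is $\gtrsim\Gamma(t)\|\mathcal U^{in}\|_{H^1}$ whenever $K\sqrt{1+M}\le t\le\frac12\mu^{-1/3}$.*

The second result concerns data of finite energy. Let $S_k(t)$ be the restriction of $S(t)$ to the $x$-wavenumber $k\ne0$, and let $G_k(\tau)=\sup_{0\le t\le\tau}\|S_k(t)\|$. Define
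$$\kappa=\frac{|k|}M,\qquad n=\nu k^2,\qquad m=\mu k^2,\qquad\gamma(\kappa)=(1+\kappa)^{1/2}e^{-\pi\kappa/4},$$
and the three times
$$\begin{gathered}\ell=\max\{1,\min\{\kappa^{-1/2},m^{-1/3}\}\},\\ T_a=\max\{1,\min\{\tau,m^{-1/3}\}\},\qquad T=\max\{1,\min\{\tau,n^{-1/3}\}\}.\end{gathered}$$

**Theorem 1.2.** *Let $M>0$, $\nu,\lambda\ge0$ and $k\ne0$. If $0\le\tau\le\ell$, then $G_k(\tau)\approx1+\tau$. If $\tau\ge\ell$, then*
$$G_k(\tau)\approx\ell+\frac T\ell+\min\Big\{\frac1{\kappa\ell},\kappa\ell^2T\Big\}+\gamma(\kappa)\frac{T\,T_a^{1/2}}{\ell^{5/2}}.\tag{1.8}$$

**Corollary 1.3.** *Let $M>0$. If $0<\nu\le1$, $\lambda\ge0$ and $L=\max\{1,\min\{M^{1/2},\mu^{-1/3}\}\}$, then*
$$\sup_{t\ge0}\|S(t)\|\approx L+\frac{\nu^{-1/3}}L+\min\Big\{\frac ML,\frac{L^2\nu^{-1/3}}M\Big\}+\frac{e^{-\pi/(4M)}}{\sqrt{M(1+M)}}\,\nu^{-1/3}\mu^{-1/6}.\tag{1.9}$$
*If $\nu=\lambda=0$, then for all $t\ge0$*
$$\|S(t)\|\approx\langle t\rangle+\gamma(1/M)\,t^{3/2}.\tag{1.10}$$

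### 1.2. Inviscid case

By (1.10), the growth $t^{1/2}$ of regular solutions becomes $t^{3/2}$ in operator norm. We can also identify the data left out by the generic instability result of [1].

**Theorem 1.4.** *Let $\nu=\lambda=0$ and $\mathcal U^{in}\in H^1$. The limits*
$$E_\pm=\lim_{t\to\pm\infty}|t|^{-1}\big(\|Q[\mathbf v](t)\|_{L^2}^2+M^{-2}\|\rho(t)\|_{L^2}^2\big)$$
*exist, and $E_++E_->0$ unless $\mathcal U^{in}=0$. The set $\{E_+=0\}$ is the closed subspace of infinite codimension described in (3.5). On this subspace $Q[\mathbf v](t)$ and $\rho(t)$ tend to zero in $L^2$ as $t\to+\infty$.*

***Strategy of proof.*** At each frequency we split the solution into a sound wave and a vortex. The vortex that decays in the past differs from the one that decays in the future. We compute the difference exactly from the forced oscillator equation used in [5], and this produces $\gamma(\kappa)$. The exponential factor itself is known from the physics literature cited above. Our contribution here is to make the decomposition uniform in the parameters and stable under viscosity.

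### 1.3. Viscous case

Theorem 1.1 removes (1.2). If $\nu^{1/3}\mu M^2\le1$, it gives the decay $e^{-\nu^{1/3}t/12}$. By (1.7), no rate comparable to $\nu^{1/3}$ is possible when $\nu^{1/3}\mu M^2\gg1$. Thus, in two dimensions, the last condition of [16] is necessary and sufficient up to a constant. For $\lambda\le\nu$ the admissible range grows from $M\lesssim\nu^{-1/3}$ to $M\lesssim\nu^{-2/3}$.

The theorem also answers the question of [1] on the dependence on $M$. The bound suggested there for the density is $M^{\beta+1}\nu^{-1/6}$ with some $\beta\ge1$. Parts (i) and (iii) show that the optimal bound is
$$\sup_{t\ge0}\|\rho(t)\|_{L^2}\lesssim M\big(1+(1+M)^{-1/4}\mu^{-1/6}\big)\|\mathcal U^{in}\|_{H^1}.$$

The four terms of (1.8) come, in order, from lift-up, from the Orr mechanism, from the conversion of density into vorticity by viscous relaxation, and from the emission and subsequent amplification of sound. For $\lambda\le\nu\le1$, formula (1.9) reads as follows.

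| Mach number | $\sup_t\Vert S(t)\Vert\approx$ |
|---|---|
| $M\le1$ | $\nu^{-1/3}+M^{-1/2}e^{-\pi/(4M)}\nu^{-1/2}$ |
| $1\le M\le\nu^{-1/3}$ | $M^{-1}\nu^{-1/2}$ |
| $\nu^{-1/3}\le M\le\nu^{-2/3}$ | $M^{1/2}$ |
| $M\ge\nu^{-2/3}$ | $\nu^{-1/3}$ |

In particular, as $\nu\to0$ the incompressible scaling $\nu^{-1/3}$ is lost already at $M\sim3\pi/(2|\log\nu|)$.

***Strategy of proof.*** Sound and vorticity interact strongly only during a time $O(\ell)$ around the critical time. There we rescale the velocity components. Outside this layer we estimate the acoustic propagator and treat the vorticity by Duhamel's formula. When the sound is overdamped, we first separate its fast and slow parts. This leads to a single weighted estimate, Proposition 4.1. Each term of (1.8) is then attained by an explicit datum.

***Outline of the paper.*** Section 2 treats the $x$-averages and Section 3 proves Theorem 1.4. The other results are proved in Section 4.

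***Notations.*** By conjugation we may take $k\ge1$. For a frequency $(k,\eta)$ set
$$s=t-\eta/k,\qquad s_0=-\eta/k,\qquad h=\langle s\rangle=\sqrt{1+s^2},\qquad\delta=\frac{\kappa^2}m=\frac1{\mu M^2}.$$
Outside Section 2, a subscript $0$ on a function denotes its value at $s_0$. The vector
$$U(s)=(u,v,r)=(\hat v^x,\hat v^y,-i\hat\rho/M)(t,k,\eta-kt)$$
solves
$$\begin{aligned}u'&=-v+\kappa r-nh^2u-(m-n)(u-sv),\\ v'&=-\kappa sr-nh^2v+(m-n)s(u-sv),\\ r'&=-\kappa(u-sv).\end{aligned}\tag{1.11}$$
The coefficients are real, so it suffices to estimate real solutions. By Plancherel's theorem, $\|S_k(t)\|$ is the supremum of $|U(s_0+t)|/|U(s_0)|$ over $s_0\in\mathbb R$ and nonzero solutions. We also use
$$a=\frac{u-sv}h,\qquad w=\frac{su+v}h,\qquad W=hw,\qquad X=(r,a),\qquad\Theta=W+\frac r\kappa.$$
The transforms of $Q[\mathbf v]$, $P[\mathbf v]$ and $\omega+\rho$ are $a(1,-s)/h$, $w(s,1)/h$ and $ik\Theta$. From (1.11),
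$$\begin{gathered}r'=-\kappa ha,\qquad a'=\Big(\frac s{h^2}-mh^2\Big)a+\kappa hr-\frac{2W}{h^3},\\ W'=ha-nh^2W,\qquad\Theta'=-nh^2W.\end{gathered}\tag{1.12}$$
Finally,
$$|u|\le|w|+\frac{|a|}h,\quad|v|\le|a|+\frac{|w|}h,\quad|w|\le|u|+\frac{|v|}h,\quad|a|\le|v|+\frac{|u|}h.\tag{1.13}$$
Differential inequalities for absolute values are understood almost everywhere.

## 2. Dynamics of the $k=0$ modes

The following lemma will also be used in Section 4. The cross term in its proof follows the method of Matsumura and Nishida [14]. For constant coefficients the two rates are classical, see [8].

**Lemma 2.1.** *Let $\varpi,q>0$ and $\tilde q$ be smooth functions with $|\tilde q-q|\le q/4$ and $|(\log(q/\varpi))'|\le q/4$. If $r'=-\varpi a$ and $a'=\varpi r-\tilde qa$, then for $s\ge s_0$*
$$|(r,a)(s)|\le2\exp\Big(-\frac1{12}\int_{s_0}^s\min\{q,\varpi^2/q\}\Big)|(r,a)(s_0)|.$$

*Proof.* Let $d_*=\min\{q,\varpi^2/q\}$, $\chi=d_*/(4\varpi)\le\frac14$ and $E=r^2+a^2-\chi ra$. Then $E/(r^2+a^2)\in[\frac78,\frac98]$ and
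$$E'=-2\tilde qa^2-\tfrac14d_*(r^2-a^2)+(\chi\tilde q-\chi')ra.$$
We have $|\chi\tilde q-\chi'|\le\frac32\chi q$ and $\chi^2q\le d_*/16$. So the last term is at most $\frac34qa^2+\frac3{64}d_*r^2$. Hence $E'\le-\frac15d_*(r^2+a^2)\le-\frac16d_*E$. ∎

**Proposition 2.2.** *Let $f_0$ denote the $x$-average of $f$, and let $\mathcal X=(\rho_0/M,v^y_0)$. For all $M>0$ and $\nu,\lambda\ge0$,*
$$\|\mathcal X(t)\|_{L^2}\le\|\mathcal X^{in}\|_{L^2},\qquad\|\omega_0(t)\|_{L^2}\le\|\omega^{in}_0+\rho^{in}_0\|_{L^2}+2M\|\mathcal X^{in}\|_{L^2},$$
$$\|\partial_y\mathcal X(t)\|_{L^2}\lesssim\big((1+\mu t)^{-1/2}+e^{-\delta t/12}\big)\|\mathcal X^{in}\|_{H^1}.$$

*Proof.* For $\eta>0$, the pair $(-i\hat\rho_0/M,\hat v_0^y)$ solves the system of Lemma 2.1 with $\varpi=\eta/M$ and $q=\tilde q=\mu\eta^2$. Its modulus is nonincreasing, which gives the first bound, and the last one when $\mu=0$. For $\mu>0$ the last bound follows from the lemma.

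The function $\Xi=\hat\omega_0+\hat\rho_0$ satisfies $\partial_t\Xi=-\nu\eta^2(\Xi-\hat\rho_0)$. Therefore $|\Xi|\le|\Xi^{in}|+\sup_t|\hat\rho_0|$, and the bound on $\omega_0$ follows. ∎

If $\mu M\le1$, then $\delta\ge\mu$ and we recover the rate $(1+\nu t)^{-1/2}$ of [1].

## 3. The inviscid case

### 3.1. Analysis in the Fourier space

In this subsection we keep the viscosities, since both estimates are needed again in Section 4.

**Lemma 3.1.** *Let $1\le L\le\ell$ and $L^2\le\sigma\le L^2+1/\kappa$. Along a solution of (1.11), the quantity $L|u|+L^2|v|+\sigma|r|$ grows by at most an absolute factor*

*(a) on every subinterval of $[-4L,4L]$;*

*(b) on every interval of length at most $L$, if $\sigma=L^2$.*

*Proof.* (a) If $L>1$, then $\kappa L^2\le1$, $mL^3\le1$ and $\kappa\sigma\le2$. In the variables $(Lu,L^2v,\sigma r)$, all coefficients of (1.11) on $[-4L,4L]$ are
$$O\big(L^{-1}+\kappa L+\kappa\sigma L^{-1}+mL^2\big)=O(L^{-1}),$$
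and Grönwall's lemma applies. If $L=1$, we use instead
$$\tfrac12(u^2+v^2+\sigma^2r^2)'\le-uv-\kappa(\sigma^2-1)har,\qquad0\le\kappa(\sigma^2-1)\le2\sigma.$$

(b) By (a), only the region $|s|\ge L$ remains. There, by (1.13), the quantity is comparable to $L(w^2+L^2|X|^2)^{1/2}$. By (1.12),
$$\tfrac12(w^2+L^2|X|^2)'\le\frac{w^2+L^2a^2}h+\Big(1+\frac{2L^2}{h^2}\Big)|aw|\lesssim\frac{w^2+L^2|X|^2}L.\qquad∎$$

Next we record a version of the acoustic energy of [1]. Suppose that $\kappa\ell^2\ge1$, $|s|\ge\ell$, and
$$r'=-\kappa ha,\qquad a'=(s/h^2-mh^2)a+\kappa hr+f.$$
Let $\phi=s/(\kappa h^3)$ and $E=r^2+a^2+\phi ra$. Then $|\phi|\le1$, so $E\approx|X|^2$, and differentiation gives
$$E'=\frac s{h^2}E+\phi'ra+(f-mh^2a)(2a+\phi r).\tag{3.1}$$
Here $|\phi'|\le2/(\kappa h^3)$ and $\int_{|s|\ge\ell}(\kappa h^3)^{-1}ds\le1$.

### 3.2. Waves and vortices

Now let $n=m=0$. Then $\ell=\max\{1,\kappa^{-1/2}\}$ and $\Theta$ is conserved. We call a solution with $\Theta=0$ a *wave*. Set
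$$[U]_s=(\ell+|s|)|u|+\ell^2(|v|+|r|),\qquad\mathfrak g(s)=(1+|s|/\ell)^{1/2}.$$
Note that $|\Theta|\le[U]_s$. The system is invariant under the reflection
$$(u,v,r)(s)\mapsto(-u,v,r)(-s),\tag{3.2}$$
which preserves $\Theta$. Hence Lemma 3.1 holds in both time directions.

**Lemma 3.2.** *(a) Every wave satisfies $[U(s)]_s\approx\mathfrak g(s)[U(0)]_0$ on $\mathbb R$, and $[U(s)]_s\approx\ell^2|X(s)|$ for $|s|\ge\ell$. For a nonzero wave, $|X(s)|^2/|s|$ has positive finite limits as $s\to\pm\infty$.*

*(b) There are solutions $U_\pm$ with $\Theta=1$ such that*
$$|u_\pm|\lesssim(\ell+|s|)^{-1},\qquad|v_\pm|+|r_\pm|+|a_\pm|\,1_{|s|\ge\ell}\lesssim(\ell+|s|)^{-2}\qquad\text{for }\pm s\ge0.\tag{3.3}$$
*Their difference at the origin is*
$$J:=U_+(0)-U_-(0)=\big(\sqrt{2\pi\kappa}\,e^{-\pi\kappa/4},0,0\big),\qquad[J]_0\approx\gamma(\kappa).\tag{3.4}$$

*Proof.* (a) For a wave, $W=-r/\kappa$. Since $1/\kappa\le\ell^2$, (1.13) gives $[U]_s\approx|W|+\ell^2|X|\approx\ell^2|X|$ for $|s|\ge\ell$. Identity (3.1) with $f=2r/(\kappa h^3)$ gives $(\log(E/h))'=O(1/(\kappa h^3))$. So on each half-line of $\{|s|\ge\ell\}$, the ratio $E/h$ varies by a bounded factor and converges at infinity. Lemma 3.1(a) covers $[-\ell,\ell]$.

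(b) Let $\Phi(s,s')$ be the propagator of $X$ for waves. By (a), $\|\Phi(s,s')\|\lesssim(h(s)/h(s'))^{1/2}$ for $s,s'\ge\ell$. For $s\ge\ell$ define
$$X_+(s)=\int_s^\infty\Phi(s,s')\binom{0}{2h(s')^{-3}}ds',\qquad W_+=1-\frac{r_+}\kappa.$$
This solves (1.12), with $|X_+|\lesssim h^{-2}$ and $|W_+|\lesssim1$. Then (1.13) and Lemma 3.1(a) give (3.3) for $U_+$. Let $U_-$ be the reflection (3.2) of $U_+$, so that $J=(2u_+(0),0,0)$.

It remains to compute $u_+(0)$. We have $u'=-v+\kappa r$ and $\Theta-su=v+r/\kappa$, so $(u,u',\Theta)$ determine $U$. In these variables the system is
$$u''+\kappa^2(1+s^2)u=\kappa^2s\,\Theta.$$
For $\Theta=1$ and $s>0$, the substitution $u=s\,y(x)$, $x=\kappa s^2/2$, gives
$$2x(y''+y)+3y'+\kappa y=\kappa.$$
An integration by parts shows that $y=\int_0^\infty e^{-xz}F(z)\,dz$ is a solution if $F(0)=\kappa/2$ and $2(1+z^2)F'+(z+\kappa)F=0$. We obtain the solution
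$$u(s)=\frac{\kappa s}2\int_0^\infty e^{-\kappa s^2z/2}(1+z^2)^{-1/4}e^{-\frac\kappa2\arctan z}\,dz.$$
Both $su$ and $u'$ are bounded as $s\to\infty$. The corresponding $U$ therefore differs from $U_+$ by a bounded wave, which is zero by (a).

Finally, $F(z)\sim\frac\kappa2e^{-\pi\kappa/4}z^{-1/2}$ as $z\to\infty$. Rescaling $z$ and using dominated convergence, we find $u_+(0)=\sqrt{\pi\kappa/2}\,e^{-\pi\kappa/4}$. ∎

*Proof of Theorem 1.4.* At each frequency write $U=\Theta U_\pm+\tilde U_\pm$. The $\tilde U_\pm$ are waves, and $\tilde U_-(0)-\tilde U_+(0)=\Theta J$. Using the decomposition with sign $\pm$ on $\{\pm s\ge0\}$, Lemma 3.2 gives
$$|X(s_0+t)|\le C_M\,h_0|U_0|\langle t\rangle^{1/2},\qquad t\ge0.$$
If $\tilde U_+=0$, the same bound holds without the factor $\langle t\rangle^{1/2}$, and $X(s)\to0$. Otherwise $|X|^2/t$ has a positive limit.

By dominated convergence, $E_+$ exists and vanishes exactly when
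$$U(s_0)\in\mathbb C\,U_+(s_0)\quad\text{for all $k$ and almost all }\eta.\tag{3.5}$$
In that case $X\to0$ in $L^2$. Condition (3.5) selects a line in $\mathbb C^3$ at each frequency, so it defines a closed subspace of infinite codimension.

Negative times follow from (3.2). If $E_+=E_-=0$, then $\Theta J=0$ almost everywhere. Since $J\ne0$, we get $\Theta=0$ and $U=0$. ∎

## 4. The viscous case

Vanishing viscosities are allowed throughout this section. Fix a finite horizon $\tau\ge\ell$, so that $1\le\ell\le T_a\le T\le\tau$. We distinguish two cases.

* **(I)** $\kappa\ell^2\ge1$. Then $\ell=\max\{1,\kappa^{-1/2}\}$, as in Section 3.2.
* **(II)** $\kappa\ell^2<1$. Then $\ell=T_a=\max\{1,m^{-1/3}\}$, $m\ell^3\ge1$ and $\kappa/m\le\ell$.

### 4.1. A weighted estimate for all parameters

Define
$$\sigma=\ell^2+\min\{1/\kappa,\kappa\ell^3T\},\qquad H(s)=\min\{\ell+|s|,T\},\qquad N=H|u|+\ell^2|v|+\sigma|r|.$$
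We have $\sigma\le2\ell^2$ in case (I), $\kappa\sigma\le2$ in case (II), and $\sigma\le2\ell T$ in both. By (1.13),
$$N\approx H|w|+\ell^2|a|+\sigma|r|\quad\text{and}\quad H\approx\min\{h,T\}\qquad\text{for }|s|\ge\ell.\tag{4.1}$$
Set also
$$g(s)=\Big(1+\frac{\min\{s_+,T_a\}}\ell\Big)^{1/2},\qquad\mathcal D(s)=\int_{s_0}^s\min\{nh^2,h^2,\delta\},\qquad b(s)=\frac{g(s)}{g(s_0)}e^{-\mathcal D(s)/12},$$
where $s_+=\max\{s,0\}$.

**Proposition 4.1.** *Every solution of (1.11) satisfies $N(s)\lesssim b(s)N_0$ for $s_0\le s\le s_0+\tau$.*

We first deduce the upper bounds of Theorem 1.1. For $s\ge s'$ let
$$\mathcal E(s,s')=\exp\Big(-n\int_{s'}^sh^2\Big)\le e^{-n(s-s')^3/12}.$$
Solving $\Theta'=-nh^2(\Theta-r/\kappa)$ gives
$$W(s)=\mathcal E(s,s_0)\Theta_0-\frac{r(s)}\kappa+\frac1\kappa\int_{s_0}^s\mathcal E(s,s')\,(nh^2r)(s')\,ds'.\tag{4.2}$$
We will combine this with
$$\mathcal E(s,s')^{1/2}\le e^{-(\mathcal D(s)-\mathcal D(s'))/12},\qquad\int_{s_0}^s\mathcal E(s,s')^{1/2}\,nh(s')^2\,ds'\le2.\tag{4.3}$$

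*Proof of Theorem 1.1(i) and of the upper bound in (1.6).* Let $|U_0|=1$ and $s=s_0+t$, and take $\tau=\ell+t$. We claim that
$$|X(s)|\lesssim b(s)h_0.\tag{4.4}$$
Since $T\le H(s)+h_0$, we have $N_0\lesssim h_0+\sigma\lesssim\ell(H(s)+h_0)$. Proposition 4.1 gives
$$|r|\lesssim bh_0,\qquad|u|\le N/H\lesssim b(\ell+h_0).$$
It also gives $|v|\lesssim bh_0$ in case (I). The same holds in case (II) if $s\le4\ell$, because then $H(s)\lesssim\ell+h_0$.

In these situations, (4.4) follows from (1.13) once $|u|/h\lesssim bh_0$. This is clear if $\max\{h,h_0\}\ge\ell$. Otherwise $b\approx1$, and Lemma 3.1(a) with $L=\max\{h,h_0\}$ and weight $L^2$ on $r$ gives $|u|\lesssim L\le hh_0$.

It remains to treat case (II) with $s>4\ell$. Here $b\approx e^{-\mathcal D/12}$ for every horizon. By (4.1) and the bound on $N/H$, we have $|w|\lesssim b(\ell+h_0)$ at all times after $s_1=\max\{s_0,4\ell\}$. Duhamel's formula from $s_1$, with Lemma 4.2 below, gives
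$$|X(s)|\lesssim b(s)\Big(h_0+(\ell+h_0)\int_{4\ell}^\infty h^{-2}\Big)\lesssim b(s)h_0.$$
This proves (4.4).

Next, $g(s)^2/g(s_0)^2\le1+\min\{t,T_a\}/\ell$. This is at most $2$ in case (II), while in case (I) we have $\ell\gtrsim((1+M)/k)^{1/2}$. Hence $g(s)/g(s_0)\lesssim k^{1/4}\Gamma(t)$. Since $\Gamma$ is nondecreasing, (4.2)–(4.4) yield
$$|X|\lesssim\Gamma(t)e^{-\mathcal D/12}kh_0,\qquad|W|\lesssim e^{-\nu t^3/12}|\Theta_0|+M\Gamma(t)e^{-\mathcal D/12}kh_0.$$
On at least half of $[s_0,s]$ we have $h\ge t/4$. Outside an interval of length $2\nu^{-1/3}$ we have $\nu h^2\ge\nu^{1/3}$. Therefore
$$\mathcal D(s)\ge D(t)/32,\qquad\mathcal D(s)\ge\min\{\nu^{1/3},\delta\}\,t-2.$$
The two components of the transform of $P[\mathbf v]$ are bounded by $|W|/h$ and $|W|/h^2$. Since $1/h\lesssim h_0/\langle t\rangle$ and $kh_0=|(k,\eta)|$, Plancherel's theorem gives (i).

For (1.6), if $t\ge\ell$ we take $\tau=t$ and obtain
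$$|U|\le N/\ell\lesssim b\,(T+\sigma)/\ell\lesssim t^{3/2}e^{-cD(t)}.$$
If $t\le\ell$, then $D(t)\le\nu\ell^3\le1$, and Lemma 3.1(b) gives $|U|\lesssim1+t$. ∎

To prove the proposition, let $\Psi(s,s')$ be the propagator of the equations for $X$ in (1.12) with the term $-2W/h^3$ removed.

**Lemma 4.2.** *If $s'\le s\le s'+\tau$ lie in the same component of $\{|s|\ge4\ell\}$, then*
$$\|\Psi(s,s')\|\lesssim\frac{g(s)}{g(s')}\exp\Big(-\frac1{12}\int_{s'}^s\min\{mh^2,\delta\}\Big).$$

*Proof.* Split $[s',s]$ at the point where $mh^3=4$, if there is one. Where $mh^3\ge4$, apply Lemma 2.1 with $\varpi=\kappa h$, $q=mh^2$ and $\tilde q=q-s/h^2$.

The region $mh^3\le4$ occurs only in case (I), and $\int mh^2\lesssim1$ on it. There (3.1) gives $\|\Psi(s,s')\|^2\lesssim h(s)/h(s')$. For negative times this ratio is at most $1$. For positive times we have $s\le s'+2T_a$, so the ratio is $\lesssim g(s)^2/g(s')^2$. ∎

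When $m>0$ we also use the unknowns
$$\beta=\frac a{mh},\qquad p=\frac r\kappa-\beta,\qquad Y=W+\beta.$$
The slow variable $p$ is a linear version of the combination $\mu\log\tilde\rho+\Delta^{-1}\operatorname{div}(\tilde\rho\mathbf u)$ from the existence theory [13]. With $\zeta=2/(mh^4)$, system (1.12) becomes
$$\begin{aligned}\beta'&=-(mh^2-\delta)\beta+\delta p-\zeta W,\\ p'&=-\delta(p+\beta)+\zeta W,\\ Y'&=-nh^2(Y-\beta)+\delta(p+\beta)-\zeta W.\end{aligned}\tag{4.5}$$
Note that $\delta(p+\beta)=\kappa r/m$.

*Proof of Proposition 4.1.* The estimate is multiplicative over consecutive intervals. On $[-4\ell,4\ell]$ we have $H\approx\ell$ and $b\approx1$, so Lemma 3.1(a) applies. We may thus assume that $[s_0,s]$ lies in one component of $\{|s|\ge4\ell\}$.

There $h/H\approx\max\{1,h/T\}$. Moreover $h_0\le h+(s-s_0)$ and $(s-s_0)\mathcal E(s,s_0)^{1/4}\lesssim T$. Together with $H\ge\ell$, these give
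$$\mathcal E(s,s_0)^{1/4}\frac{h_0}{H_0}\lesssim\frac hH,\qquad\int_{|s|\ge4\ell}\frac{ds}{Hh^2}\le\ell^{-2}.\tag{4.6}$$
By Lemma 4.2,
$$\frac{|X(s)|}{b(s)}\lesssim|X_0|+\int_{s_0}^s\frac{|W|}{b\,h^3}.\tag{4.7}$$

*Case (I).* Let $x(s)=\sup_{[s_0,s]}|X|/b$. Since $g$ is nondecreasing, (4.2), (4.3) and (4.6) give
$$\frac{|W|}b\le\mathcal E(s,s_0)^{1/2}|W_0|+\frac{4x}\kappa\lesssim\frac hHN_0+\ell^2x.$$
Inserting this in (4.7), we get $x(s)\lesssim\ell^{-2}N_0+\int_{s_0}^s\ell^2h^{-3}x$. Grönwall's lemma yields $\ell^2x\lesssim N_0$, and then $H|w|\lesssim bN_0$. We conclude by (4.1).

*Case (II).* Here $\delta/(mh^2)=(\kappa/(mh))^2\le\frac1{16}$. For $F_1=|Y|+3|\beta|$ and $F_2=|p|+\frac12|\beta|$, system (4.5) therefore implies
$$F_1'\le-\tfrac12nh^2F_1+4\delta F_2+4\zeta F_1,\qquad F_2'\le-\tfrac12\delta F_2+2\zeta F_1.$$
Since $g$ is constant on the interval, $\bar F_j=F_j/b$ satisfy
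$$\bar F_1'\le-\tfrac14nh^2\bar F_1+4\delta\bar F_2+4\zeta\bar F_1,\qquad\bar F_2'\le-\tfrac14\delta\bar F_2+2\zeta\bar F_1.$$
Let $B(s)=F_2(s_0)+2\int_{s_0}^s\zeta\bar F_1$. The second inequality gives $\bar F_2(s)+\frac\delta4\int_{s_0}^s\bar F_2\le B(s)$. We also have
$$\int_{|s|\ge4\ell}\zeta\lesssim\int_{|s|\ge4\ell}\zeta\frac hH\lesssim\frac1{m\ell^3}\le1,\qquad\int_{s_0}^s\mathcal E(s,s')^{1/4}ds'\lesssim T.$$
So the first inequality gives
$$\bar F_1(s)\lesssim\mathcal E(s,s_0)^{1/4}F_1(s_0)+\min\{1,\delta T\}B(s).$$

Now $\min\{1,\delta T\}\le\kappa\sigma\le2$. Since $|\beta|\le\ell^2|a|$, we have $F_1(s_0)\lesssim(h_0/H_0)N_0$ and $\kappa\sigma F_2(s_0)\lesssim N_0$. By (4.6),
$$\bar F_1\lesssim\frac hHN_0+\kappa\sigma B,\qquad\kappa\sigma B(s)\lesssim N_0+\int_{s_0}^s\zeta\bar F_1.$$
Grönwall's lemma yields $\kappa\sigma B\lesssim N_0$ and $\bar F_1\lesssim(h/H)N_0$. Because $|W|\le F_1$ and $|r|\le2\kappa F_2$, it follows that $H|w|+\sigma|r|\lesssim bN_0$. Finally, (4.7) and (4.6) give $\ell^2|a|\lesssim bN_0$. ∎

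### 4.2. Optimality of the decay

*Proof of (1.7).* In this proof, constants depend on $\nu>0$, $\lambda$ and $M$, but not on $k$ or $s_0$. Let $\xi=kh$, $V=(u,v)$ and
$$\tilde r=\kappa p=r-\frac a{\mu M\xi}.$$
From (4.5) and (1.11),
$$|\tilde r'+\delta\tilde r|\le C|V|/\xi,\qquad|V|'\le(C-\nu\xi^2)|V|+C\xi|\tilde r|.$$
Set $f=e^{\delta t}|\tilde r|$, $q=e^{\delta t}|V|$ and $y=q/\xi^3$. For $|s|\ge s_*$, with $s_*$ large,
$$|f'|\le C\xi^2y,\qquad q'\le-\tfrac\nu2\xi^2q+C\xi f,\qquad y'\le-\tfrac\nu4\xi^2y+C\xi^{-2}f.$$
Let $A=8C/\nu$, and enlarge $s_*$ so that $\xi^2\ge A$. Then
$$(f+Ay)'\le AC\xi^{-2}(f+Ay),\qquad(f-Ay)'\ge-AC\xi^{-2}(f-Ay).$$
Since $\int\xi^{-2}ds\le\pi$, the first inequality bounds $f$ on each half-line of $\{|s|\ge s_*\}$. The inequality for $q$ then bounds $q$. On $[-s_*,s_*]$ we use the energy inequality $|U|'\le\frac12|U|$. This proves the upper bound.

If $s_0\ge s_*$ and $V_0=0$, the second inequality gives $f\ge c_*|r_0|$ for all later times, with $c_*>0$. So the rate is attained when $\mathbf v^{in}=0$ and $\hat\rho^{in}$ is smooth and compactly supported in $\{|k|=1,\ -\eta/k\ge s_*\}$. In particular $\|S(t)\|^j\ge\|S(jt)\|\ge c_*'e^{-j\delta t}$. Taking $j$-th roots and letting $j\to\infty$ gives the lower bound. ∎

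The next lemma shows that a vortex approaching the critical layer loses vorticity essentially only through the shear viscosity.

**Lemma 4.3.** *There is an absolute $K_0\ge4$ with the following property. Let $s_0<s_1=-K_0\ell$. Assume that either $n\int_{s_0}^{s_1}h^2\le2$, or $24nh^2\le\min\{mh^2,\delta\}$ on $[s_0,s_1]$. Then the solution with $X_0=0$ and $W_0=1$ satisfies $W(s_1)\ge\frac12\mathcal E(s_1,s_0)^2$.*

*Proof.* Let a bar denote multiplication by $\mathcal E(s,s_0)^{-2}$, and set $\mathcal W(s)=\sup_{[s_0,s]}|\bar W|$. Under either assumption, Lemma 4.2 with a large horizon gives $\|\Psi(s,s')\|\lesssim\mathcal E(s,s')^2$. Hence $|\bar X|\lesssim\mathcal Wh^{-2}$.

In case (I) let $Z=\Theta$ and $f=0$. In case (II) let $Z=Y$ and $f=\kappa r/m-\zeta W$. In both cases $Z'=-nh^2W+f$ and
$$|\bar Z-\bar W|+\int_{s_0}^s|\bar f|\lesssim\mathcal W/K_0.$$
For this we used $\kappa\ell^2\ge1$ in case (I), and $m\ell^3\ge1$, $\kappa/m\le\ell$ in case (II).

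The function $y=\bar Z-\int_{s_0}^s\bar f$ thus satisfies
$$y(s_0)=1,\qquad\bar W=y+O(\mathcal W/K_0),\qquad y'=nh^2\big(y+O(\mathcal W/K_0)\big).$$
For $K_0$ large, both errors are at most $y^*/4$, where $y^*(s)=\sup_{[s_0,s]}|y|$. As long as $y\ge y^*/2$, we have $y'\ge0$ and so $y=y^*$. By continuity this persists up to $s_1$. Hence $\bar W\ge\frac34y\ge\frac34$. ∎

*Proof of the lower bound in (1.6).* Take $k=1$ and suppose first that $t\ge K_0\ell$. There are three possibilities.

* If $\mu\le24\nu$, we use that the matrix of (1.11) has trace $-(m+n)h^2$. Liouville's formula on $[0,t]$ gives $\|S(t)\|\ge e^{-C\nu t^3}$. For $\nu>0$ we also have $\|S(t)\|\ge e^{-\delta t}$ by (1.7), and the claim follows.
* If $216\nu t^2\ge\delta$, then (1.7) gives $\|S(t)\|\ge e^{-216D(t)}$.
* Otherwise $D(t)=\nu t^3$. On $[-K_0\ell-t,-K_0\ell]$ we have $h\le3t$, so the second assumption of Lemma 4.3 holds. Since $h$ decreases there, $\|S(t)\|\ge\frac12e^{-18\nu t^3}$.

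If $0<t<K_0\ell$, choose an integer $j$ with $jt\in[K_0\ell,2K_0\ell]$. Then $D(jt)\lesssim1$, so $\|S(t)\|\ge\|S(jt)\|^{1/j}\gtrsim1$. ∎

### 4.3. The maximal amplification

We first show that the decomposition of Section 3.2 persists up to the time $T_a$. Let $\Lambda=T_a/\ell$ and suppose $\Lambda\ge2$. Then we are in case (I), $mT_a^3\le1$, and $N\approx[U]_s$ for $|s|\le T_a$.

Let $U_\pm$ be the inviscid solutions of Lemma 3.2, and let $\Phi^{\rm inv}$ be the inviscid propagator of (1.11). For a solution $U$ of the viscous system, define on $\{\pm s>0\}$
$$\tilde U(s)=U(s)-\Theta(s)U_\pm(s),\qquad Z(s)=\Phi^{\rm inv}(0,s)\tilde U(s),\qquad z(s)=[Z(s)]_0.$$
The vector $\tilde U(s)$ has $\Theta=0$. By Lemma 3.2,
$$z\approx\frac{[\tilde U]_s}{\mathfrak g}\lesssim\frac{[U]_s}{\mathfrak g},\qquad[Z(0^+)-Z(0^-)]_0\approx\gamma(\kappa)|\Theta(0)|.\tag{4.8}$$

**Lemma 4.4.** *Let $\Lambda\ge2$ and $I=[s_0,s_0+\tau]\cap[-T_a,T_a]$. If $s,s'\in I$ lie on the same side of $0$, in either order, then*
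$$z(s)\lesssim z(s')+\Lambda^{-2}N_0.\tag{4.9}$$
*If $s\in I$ and $s\ge\ell$, then*
$$z(s)\lesssim\frac{\ell^2|X(s)|}{\mathfrak g(s)}+\frac{\ell^2}{s^2}N_0.\tag{4.10}$$

*Proof.* Write the viscous part of (1.11) as $-\mathcal VU$, where
$$\mathcal VU=nh^2(u,v,0)+(m-n)(u-sv)(1,-s,0).$$
Directly from the definitions, $[\mathcal VU]_s\lesssim m(\ell+|s|)^2[U]_s$. The projection $\Pi:U\mapsto\tilde U$ is bounded for $[\cdot]_s$, and
$$Z'=-\Phi^{\rm inv}(0,s)\,\Pi\mathcal V(\tilde U+\Theta U_\pm).$$
Since $\Pi U_\pm=0$,
$$\Pi\mathcal VU_\pm=\Pi\big(-nh^2(0,0,r_\pm)+(m-n)(u_\pm-sv_\pm)(1,-s,0)\big).$$
By (3.3), this vector has norm $[\cdot]_s\lesssim m\ell^2$. Proposition 4.1 gives $|\Theta|\lesssim\mathfrak gN_0$ on $I$. Lemma 3.2(a) then yields
$$[Z']_0\lesssim m(\ell+|s|)^2z+m\ell^2N_0.$$
Since $mT_a^3\le1$, Grönwall's lemma gives (4.9).

For (4.10), combine $\mathfrak gz\approx\ell^2|X-\Theta X_+|$ with $|\Theta X_+|\lesssim\mathfrak gN_0s^{-2}$. ∎

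*Proof of Theorem 1.1(iii).* Take $k=1$, $s_0\in(0,1]$ and $U_0=(0,1,-\kappa)/(1+\kappa)$, so that $\Theta_0=0$ and $|U_0|\approx1$. For $t$ in the stated range take $\tau=2t$. Then $T_a=2t$, $\ell\approx\sqrt{1+M}$ and $z(s_0)\approx N_0\approx\ell^2$.

If $K$ is large, (4.9) gives $z(s_0+t)\gtrsim\ell^2$. Then (4.10) gives $|X(s_0+t)|\gtrsim(t/\ell)^{1/2}\approx\Gamma(t)$. Superposing these solutions in $\eta$ proves the claim. ∎

*Proof of Theorem 1.2.* We write $\gamma=\gamma(\kappa)\le1$.

**Upper bound.** Let $|U_0|=1$. For $\tau\le\ell$, apply Lemma 3.1(b) with $L=\max\{1,\tau\}$.

For $\tau\ge\ell$ we have $N_0\lesssim T+\sigma$, $g/H\lesssim1/\ell$ and $g\lesssim\Lambda^{1/2}$. Proposition 4.1 gives
$$|U(s)|\lesssim(T+\sigma)\Big(\frac1\ell+\frac{\Lambda^{1/2}}{\ell^2}\Big)\lesssim\frac{T+\sigma}\ell+\frac{T\Lambda^{1/2}}{\ell^2}.$$
In the second step we used $\Lambda=1$ in case (II), and $\sigma\le2\ell^2$, $\Lambda\le T/\ell$ in case (I). This is the required bound if $\kappa\le1$ or $\Lambda\le2$.

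Now let $\kappa>1$ and $\Lambda>2$. Then $\ell=1$ and $N_0\lesssim\min\{h_0,T\}$. It suffices to show that
$$N(s)\lesssim\mathcal G:=T+\gamma TT_a^{1/2}.$$
The weight $g$ is constant on $(-\infty,0]$ and on $[T_a,\infty)$. By Proposition 4.1 we may therefore assume $0<s\le T_a$.

Let $s_1=\max\{s_0,-T_a\}$. If $s_1=-T_a$, then $N(s_1)\lesssim T$, so $z(s_1)\lesssim TT_a^{-1/2}$. If $s_1=s_0$, then $z(s_1)\lesssim h_0^{1/2}\lesssim TT_a^{-1/2}$. Moreover $|\Theta(0)|\lesssim T$ when $s_0\le0$. Thus (4.8) and (4.9) give $z\lesssim TT_a^{-1/2}+\gamma T$, and hence $[\tilde U]_{s}\lesssim\mathcal G$, throughout $[s_1,s]$.

Finally, $|\Theta'|=nh^2|W|\lesssim nh^2(|\Theta|+\mathcal G)$, with $|\Theta(s_1)|\lesssim T$ and $\int_{s_1}^snh^2\lesssim1$. So $|\Theta|\lesssim\mathcal G$, and $N(s)\lesssim\mathcal G$.

**Lower bound.** We always have $G_k(\tau)\ge1$. We treat the four terms of (1.8) in order. Below, $\varepsilon$ is a small absolute constant, and $K$ is a large one chosen after $\varepsilon$.

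*Step 1: lift-up.* Let $L=\min\{\tau,\ell\}$, and assume $L>1$. Start from $U_0=(0,1,0)$ at $s_0=0$. By the coefficient bounds in the proof of Lemma 3.1(a),
$$(u/L,v,r)=(0,1,0)+O(\varepsilon)\quad\text{on }[0,\varepsilon L].$$
Then (1.11) gives $u'=-1+O(\varepsilon)$, so $G_k(\tau)\gtrsim L$. This completes the case $\tau\le\ell$. From now on $\tau\ge\ell$.

*Step 2: the Orr mechanism.* We may assume $T\ge2K_0\ell$, and then $nT^3\le1$. Lemma 4.3 with $s_0=-T$ gives a solution with $|U_0|\le1/T$ and $|U(-K_0\ell)|\gtrsim1/\ell$. Hence $G_k(\tau)\gtrsim T/\ell$.

*Step 3: conversion of density into vorticity.* Let $\sigma_*=\min\{1/\kappa,\kappa\ell^3T\}$. We show that $G_k(\tau)\gtrsim\sigma_*/\ell$. By Steps 1 and 2 we may assume
$$\sigma_*\ge\frac{2K}\varepsilon(\ell^2+T).$$
This excludes case (I), where $\sigma_*\le\ell^2$. It also excludes $\ell=1$, where $\sigma_*\le T$. So $\ell=m^{-1/3}>1$.

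Set $t_*=\sigma_*m/\kappa$, so that $2K\ell/\varepsilon\le t_*\le T$. Start from $U_0=(0,0,1)$ at $s_0=-\varepsilon t_*$, and let $s_1=-K\ell$. Proposition 4.1, applied with horizon $\varepsilon t_*$, gives
$$|W|+\ell^2|a|\lesssim\varepsilon\sigma_*\quad\text{on }[s_0,s_1].$$
We have $r=\kappa(\Theta-W)$, $\kappa\sigma_*\le1$ and $\int_{s_0}^{s_1}nh^2\lesssim\varepsilon^3$. Therefore $r=1+O(\varepsilon)$. Integrating $Y'=\kappa r/m-(nh^2+\zeta)W$ from $Y(s_0)=0$, we get
$$Y(s_1)\ge\varepsilon\sigma_*\big(\tfrac12-C\varepsilon-CK^{-3}\big).$$
Also $|\beta(s_1)|\le\ell^2|a(s_1)|/K\lesssim\varepsilon\sigma_*/K$. Thus $W(s_1)\ge\varepsilon\sigma_*/4$, and $|U(s_1)|\gtrsim\sigma_*/\ell$.

*Step 4: emission of sound.* The last term of (1.8) equals $\gamma T\Lambda^{1/2}/\ell^2$. By Step 2 we may assume $\gamma\Lambda^{1/2}\ge K$, and in particular $\Lambda\ge K^2$.

Start from $U_0=(1,0,0)$ at $s_0=-\varepsilon T$. Then $|\Theta_0|=\varepsilon T$ and $N_0\le2\varepsilon T$. On $[s_0,0]$, Proposition 4.1 gives $|W|\lesssim\varepsilon T$, while $\int nh^2\lesssim\varepsilon^3$. We fix $\varepsilon\le\frac12$ so small that $|\Theta(0)|\ge\varepsilon T/2$.

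At $s_1=\max\{s_0,-T_a\}$ we have $|s_1|\ge\varepsilon T_a$, so $z(s_1)\lesssim T\Lambda^{-1/2}$. By (4.9),
$$z(0^-)\lesssim T\Lambda^{-1/2}\le\gamma T/K.$$
For $K$ large, the jump in (4.8) forces $z(0^+)\gtrsim\gamma T$. Let $s_2=T_a/2$, so that $s_2-s_0\le\tau$. Since $\Lambda^{-2}N_0\le\gamma T/K$, estimates (4.9) and (4.10) give
$$|X(s_2)|\gtrsim\gamma T\Lambda^{1/2}/\ell^2.\qquad∎$$

*Proof of Corollary 1.3.* Let $\nu>0$. We let $\tau\to\infty$ in (1.8) and maximize over $k$. At $k=1$ we have $\ell=L$ and $T=\nu^{-1/3}$, which gives the first three terms of (1.9).

For general $k$ we have $k^{-2/3}L\le\ell\le L$. Hence $T/\ell\le\nu^{-1/3}/L$ and $1/(\kappa\ell)\le M/L$. If $\ell>1$, then $k\ell^2\le L^2$, so $\kappa\ell^2T\le L^2\nu^{-1/3}/M$. If $\ell=1$, the third term of (1.8) is at most $T^{1/2}\le T/\ell$. So the first three terms are controlled by their sum at $k=1$.

If $T_a=\ell$, the fourth term is at most $T/\ell$. Otherwise it equals
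$$\mathcal A_k=\gamma(\kappa)\min\{1,\kappa\}^{5/4}k^{-1}\nu^{-1/3}\mu^{-1/6}.$$
With $k_*=\lceil M\rceil$ we have $\sup_k\mathcal A_k\approx\mathcal A_{k_*}$, and this is comparable to the last term of (1.9). At $k_*$ we have $\ell=1$. If $\mu k_*^2<1$, then $T_a>\ell$ and the fourth term equals $\mathcal A_{k_*}$. Otherwise $\mathcal A_{k_*}\le\nu^{-1/3}\min\{1,\mu^{1/3}\}\le\nu^{-1/3}/L$. This proves (1.9).

Now let $\nu=\lambda=0$. The upper bound in (1.10) follows from Theorem 1.2 with $\tau=t$, because $\gamma$ is decreasing and $1/(\kappa\ell)\le\ell$.

For the lower bound take $k=k_*$, so that $\ell=1$ and $\gamma(\kappa)\approx\gamma(1/M)$. By Lemma 3.2, $|U_-(-t)|\lesssim\langle t\rangle^{-1}$, while $|U_-(0)|\gtrsim|\Theta|=1$. Hence $\|S(t)\|\gtrsim\langle t\rangle$. Moreover $U_--U_+$ is a wave with value $-J$ at $0$, so for $t\ge2$
$$\gamma(\kappa)t^{1/2}\lesssim|U_-(t/2)|+t^{-1}.$$
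Comparing the times $-t/2$ and $t/2$ gives $\gamma(\kappa)t^{3/2}\lesssim\|S(t)\|+1\lesssim\|S(t)\|$. ∎

## References

1. P. Antonelli, M. Dolce, P. Marcati, *Linear stability analysis of the homogeneous Couette flow in a 2D isentropic compressible fluid*, Ann. PDE 7 (2021); arXiv:2101.01696.
2. N. A. Bakas, *Mechanisms underlying transient growth of planar perturbations in unbounded compressible shear flow*, J. Fluid Mech. 639 (2009), 479–507.
3. J. Bedrossian, P. Germain, N. Masmoudi, *Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions*, Bull. Amer. Math. Soc. 56 (2019), 373–414.
4. G. D. Chagelishvili, A. D. Rogava, I. N. Segal, *Hydrodynamic stability of compressible plane Couette flow*, Phys. Rev. E 50 (1994), R4283.
5. G. D. Chagelishvili, A. G. Tevzadze, G. Bodo, S. S. Moiseev, *Linear mechanism of wave emergence from vortices in smooth shear flows*, Phys. Rev. Lett. 79 (1997), 3178.
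6. B. F. Farrell, P. J. Ioannou, *Transient and asymptotic growth of two-dimensional perturbations in viscous compressible shear flow*, Phys. Fluids 12 (2000), 3021–3028.
7. G. Favraud, V. Pagneux, *Superadiabatic evolution of acoustic and vorticity perturbations in Couette flow*, Phys. Rev. E 89 (2014).
8. D. Hoff, K. Zumbrun, *Multi-dimensional diffusion waves for the Navier–Stokes equations of compressible flow*, Indiana Univ. Math. J. 44 (1995), 603–676.
9. F. Huang, R. Li, L. Xu, *Nonlinear stability threshold for compressible Couette flow*, arXiv:2409.01142.
10. M. Li, C. Wang, Z. Zhang, *Nonlinear stability of 2-D Couette flow for the compressible Navier–Stokes equations at high Reynolds number*, arXiv:2508.07291.
11. R. Li, F. Wang, L. Xu, Z. Zhang, *Nonlinear stability threshold for 3D compressible Couette flow*, arXiv:2605.07538.
12. Z. Li, J. Zhang, L. Zhao, *Linear stability and inviscid damping of monotone shear flows for 2D compressible Euler equations*, arXiv:2608.27018.
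13. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.
14. A. Matsumura, T. Nishida, *Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids*, Comm. Math. Phys. 89 (1983), 445–464.
15. J. Vanneste, I. Yavneh, *Exponentially small inertia–gravity waves and the breakdown of quasigeostrophic balance*, J. Atmos. Sci. 61 (2004), 211–223.
16. L. Zeng, Z. Zhang, R. Zi, *Linear stability of the Couette flow in the 3D isentropic compressible Navier–Stokes equations*, arXiv:2105.10200.
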